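# Maximal plane sextics with a type $\mathbf E_7$ point: an elementary approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Degtyarev's theorems on irreducible maximal plane sextics with a type $\mathbf E_7$ singular point. There are nineteen such curves. Eighteen have abelian fundamental group, and the group of the last one is $\mathbb Z_6\times SL(2,\mathbb F_{19})$. The classification comes from counting the zeros of one Wronskian, and all groups are computed by hand.

## 1. Introduction

### 1.1. Motivation

A complex plane sextic with simple singularities is *maximal* if its total Milnor number is $19$. Such curves were enumerated by Yang [Y] and Shimada [Sh], by computer calculations with the lattices of $K3$-surfaces. That method does not give the fundamental groups of their complements.

For irreducible sextics with a type $\mathbf E_7$ point, Degtyarev [D3] found both a geometric classification and the groups; see also the monograph [D4]. His classification uses the theory of maximal trigonal curves in Hirzebruch surfaces, a lemma on $K3$-lattices, and an earlier list of skeletons. For seven of the eleven sets of singularities, including the only one with a nonabelian group, the group is determined by GAP. Our aim is a proof that needs none of these ingredients.

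### 1.2. Principal results

The following theorems are due to Degtyarev [D3]; only the proofs are new.

**Theorem 1.2.1.** *The irreducible maximal sextics with a type $\mathbf E_7$ point form $19$ projective equivalence classes, which are also their equisingular deformation classes. Their sets of singularities are the $11$ sets in Table 1.*

**Theorem 1.2.2.** *Let $B$ be one of these sextics. The group $\pi_1(\mathbb P^2\smallsetminus B)$ is abelian unless $B$ is the unique curve with the singularities $\mathbf E_7\oplus2\mathbf A_4\oplus2\mathbf A_2$. For that curve it is*
$$
\begin{aligned}
G=\langle a,b,c\mid{}&[b,c]=1,\ \ \rho^3\text{ and }b^2c\text{ are central},\ \ \rho^2a=b,\\
&(ab)^2a=b(ab)^2,\ \ (ac)^2a=c(ac)^2\rangle,
\end{aligned}
$$
*where $\rho=abc$. One has $G\cong\mathbb Z_6\times SL(2,\mathbb F_{19})$, and $[G,G]\cong SL(2,\mathbb F_{19})$ is the unique perfect group of order $6840$.*

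The product is stated to be semidirect in [D3]; that it is direct is recorded in [AD]. For completeness, we also deduce the result on perturbations.

**Theorem 1.2.3.** *Every non-equisingular small perturbation of one of these sextics has abelian fundamental group.*

### 1.3. Tools and earlier work

We retain several ideas from earlier work. The skeleton of the $j$-invariant and its description by the triangle of roots come from [O] and [D2]. The removal of a bigon from the skeleton, the relations (3.1), and essentially the division into cases come from [D3]. The five auxiliary graphs in §2.4 appear in [D1]. Everything we need about these objects is proved below.

There are three simplifications.

* The affine equation of the sextic is already a monic cubic in $y$, so no birational transformation is needed. The genus formula replaces the $K3$-lattices, and Bézout's theorem replaces the combinatorial test for irreducibility.
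* Maximality is analysed by one degree count for a Wronskian, in the manner of the Mason–Stothers theorem [St].
* Explicit identities replace all machine computations. The longest of these arguments identifies $G$ and takes about a page. We know of no earlier computer-free identification of this group.

The last argument uses a pair of braid relations resembling those of Nyberg-Brodda [N], a conjugation trick familiar from symmetric generation [Cu], and the usual Bruhat count (cf. the presentations in [BM]).

### 1.4. Contents of the paper

Section 2 proves Theorem 1.2.1. Section 3 explains how to read relations off a skeleton. Sections 4 and 5 prove Theorems 1.2.2 and 1.2.3, respectively.

## 2. Plane sextics

In this section we attach a small plane graph to each curve and list these graphs.

### 2.1. The affine equation

Let $P$ be a type $\mathbf E_7$ point of an irreducible sextic $B$. Place $P$ at $(0:1:0)$ and its tangent $L$ at infinity. In the coordinates $\xi=x/y$, $z=1/y$, a germ with leading form $z^3$ has type $\mathbf E_7$ if and only if it contains the monomial $\xi^3z$ but not $\xi^4$. Thus the condition at $P$ says exactly that the affine equation is
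$$
y^3+f_1(x)y^2+f_2(x)y+f_3(x)=0,\qquad \deg f_1=3,\quad\deg f_2\le5,\quad\deg f_3\le6. \tag{2.1}
$$
The line $L$ meets $B$ at $P$ with multiplicity at least $5$, so all other singular points are affine.

Shifting $y$ by $f_1/3$ gives the *reduced equation* $y^3+py+q=0$, where $\deg p=6$ and $\deg q=9$. The polynomial
$$
D=4p^3+27q^2=-f_1^2f_2^2+4f_2^3+4f_1^3f_3-18f_1f_2f_3+27f_3^2
$$
has degree at most $16$, with equality if and only if $\deg f_2=5$.

### 2.2. The Wronskian

Put $j=4p^3/D$ and $W=3p_xq-2pq_x$. Then
$$
1-j=27q^2/D,\qquad j_x=108\,p^2qW/D^2 .
$$
Since $j$ has a pole of order $18-\deg D>0$ at infinity, the second formula gives
$$
\deg W=\deg D-4\le12. \tag{2.2}
$$

**Lemma 2.2.1.** *Assume that all affine singular points are simple and unibranch. Let $\mu$ be the Milnor number of the singular point over $x_0\in\mathbb C$, or $0$ if there is none. Then $\operatorname{ord}_{x_0}W\ge\mu$, with equality precisely in the following cases.*

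1. *The three roots over $x_0$ are distinct, and the ramification index of $j$ is $3$ if $j(x_0)=0$, is $2$ if $j(x_0)=1$, and is $1$ otherwise.*
2. *Exactly two roots coincide. Then $j$ has a pole of odd order $n$, and the point has type $\mathbf A_{n-1}$ (smooth if $n=1$).*
3. *One has $(\operatorname{ord}p,\operatorname{ord}q)=(3,4)$ or $(4,5)$. Then, respectively, the point has type $\mathbf E_6$ or $\mathbf E_8$, and $j$ has a simple or a double zero.*

*Proof.* Let $x_0=0$. If $D(0)\ne0$, then $\mu=0$, and the formulas above show that (1) is equivalent to $W(0)\ne0$.

At a double root, $pq\neq0$ and the curve is locally $y^2=x^n$, where $n=\operatorname{ord}D$ is odd. Then $\operatorname{ord}W=n-1=\mu$.

At a triple root, the roots are conjugate Puiseux series with zero sum, so their common order $k/3$ is not an integer. Hence $\operatorname{ord}q=k$ and $\operatorname{ord}p>2k/3$. The point has the type of $y^3=x^k$, so $k=1,2,4,5$ and $\mu=0,2,6,8$. In these four cases, $\operatorname{ord}W=\operatorname{ord}p+k-1$ is at least $1,3,6,8$. ∎

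### 2.3. Skeletons

Let $B$ be irreducible and maximal. Its affine singular points have $\sum\mu=12$. By the genus formula they have $\sum\delta\le10-\delta(\mathbf E_7)=6$. Milnor's formula $2\delta=\mu+\#\{\text{branches}\}-1$ shows that they are all unibranch. Now Lemma 2.2.1 and (2.2) give
$$
12=\sum\mu\le\deg W\le12 .
$$
Thus $\deg D=16$, and every $x_0\in\mathbb C$ is as in (1), (2) or (3).

In particular, $j$ has no critical values besides $0,1,\infty$, and all zeros of $j-1$ are double. Hence the *skeleton* $\mathrm{Sk}=j^{-1}[0,1]$ is a connected graph in the sphere, with vertices $j^{-1}(0)$. Each region contains one pole, whose order is the number of corners of the region. The zeros of $p$ and $q$ are as follows.

| | trivalent vertex | monovalent vertex | bivalent vertex | midpoint of an edge |
|---|---|---|---|---|
| $\operatorname{ord}p$ | 1 | 3 | 4 | 0 |
| $\operatorname{ord}q$ | 0 | 4 | 5 | 1 |

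Let $n_i$ be the number of vertices of valency $i$. Since $\deg p=6$ and the pole at infinity is double, the skeleton has two properties:

* all valencies are at most $3$, and $3n_1+4n_2+n_3=6$;
* one region is a bigon, and every other region has an odd number of corners.

Call a connected graph in the sphere *admissible* if it has these properties. Isomorphisms of graphs are required to preserve the orientation of the sphere.

**Proposition 2.3.1.** *An admissible graph is the skeleton of exactly one projective class of sextics as in Theorem 1.2.1 if it has a nontrivial automorphism, and of exactly two classes otherwise.*

*Proof.* By the Riemann existence theorem (see [LZ]), the graph is $j^{-1}[0,1]$ for a rational function $j$ ramified as above, and its automorphisms are the deck transformations of $j$. With the double pole placed at infinity, $j$ is unique up to an affine change of $x$.

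Take polynomials $p,q$ with the zeros prescribed above, scaled so that $4p^3/27q^2=j/(1-j)$. This determines $y^3+py+q=0$ up to rescaling $y$. One has $\deg p=6$, $\deg q=9$ and $\deg D=16$. The affine singular points are those described in (2) and (3), and their total Milnor number is $\deg W=12$.

As $x\to\infty$, exactly two of the three values of $y/x^3$ have the same limit. The squared difference of these two *close roots* has order $x^{16-12}$. They are therefore meromorphic at infinity, and their difference has order exactly $x^2$. By the Newton polygon, a monic cubic with $\deg D=16$ has the form (2.1) if and only if its roots satisfy
$$
y_1=O(x),\qquad y_2\sim\kappa_2x^2,\qquad y_3\sim\kappa_3x^3,\qquad\kappa_2\kappa_3\ne0. \tag{2.3}
$$
So the shifts of $y$ leading to (2.1) are those by the polynomial part of one of the two close roots, plus a linear function. The linear function amounts to a projective transformation, and we obtain two sextics.

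Both are irreducible. Indeed, the two parts of a splitting could meet only at $P$, whose branches have intersection number $3$, whereas Bézout's theorem requires at least $5$.

A projective equivalence preserves $P$, the only point with two branches, and hence $L$. So the two sextics are equivalent if and only if some symmetry $(x,y)\mapsto(\lambda x+\lambda_0,\nu y)$ of the reduced equation interchanges the close roots. A symmetry fixing $x$ has $\nu^2=\nu^3=1$ and is trivial. Hence equivalence requires a nontrivial automorphism of the graph.

Conversely, such an automorphism rotates the bigon by a half-turn, so we may assume that it is $x\mapsto-x$. Then $p$ is even, $q$ is odd, and $(x,y)\mapsto(-x,-y)$ is a symmetry. It interchanges the close roots, since otherwise their difference would be an odd function of order $x^2$. ∎

### 2.4. Proof of Theorem 1.2.1

The triple $(n_1,n_2,n_3)$ is $(2,0,0)$, $(0,1,2)$, $(1,0,3)$ or $(0,0,6)$. In the first case the graph is a segment (No. 10 in Table 1). In the others, the bigon is bounded by two edges joining two distinct vertices.

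Call an edge leading to a vertex with a loop a *stem*. If one vertex of the bigon is bivalent, the third edge at the other vertex must be a stem (No. 11).

Otherwise both vertices are trivalent, and their third edges are distinct because the graph has further vertices. Erase the bigon and join these two edges into one *marked edge*. The resulting graph $\mathrm{Sk}^-$ has only odd regions. Conversely, a bigon can be inserted in any edge, adding two corners on each side.

If $\mathrm{Sk}^-$ has a bivalent vertex, it is a *circle*. If it has a monovalent vertex, it is a *lollipop*, that is, a loop with a stem. Otherwise it has four trivalent vertices, and there are three possibilities.

* There is a double edge. It does not bound a region, so each side of it contains one of the other two vertices, necessarily with a loop. Call this graph the *chain*.
* There is a loop but no double edge. The far end of its stem is then adjacent to all three other vertices, and all of these carry loops. Call this graph the *tripod*.
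* There are no loops or double edges. This is the *tetrahedron*.

The automorphism groups of the circle, lollipop, chain, tripod and tetrahedron have orders $2,1,2,3,12$. The involution of the chain interchanges the two stems and reverses each edge of the $2$-cycle.

The graph $\mathrm{Sk}$ has a nontrivial automorphism if and only if an automorphism of $\mathrm{Sk}^-$ reverses the marked edge. Listing the edges up to automorphism and applying Proposition 2.3.1, we obtain Table 1, with $19$ classes in all.

**Table 1.** The sextics, numbered as in [D3].

| No. | $\mathrm{Sk}^-$, marked edge | Odd regions of $\mathrm{Sk}$ | Singularities | Classes |
|---|---|---|---|---|
| 1 | tetrahedron | 5, 5, 3, 3 | $\mathbf E_7\oplus2\mathbf A_4\oplus2\mathbf A_2$ | 1 |
| 2 | tripod, stem | 13, 1, 1, 1 | $\mathbf E_7\oplus\mathbf A_{12}$ | 2 |
| 3 | tripod, loop | 11, 3, 1, 1 | $\mathbf E_7\oplus\mathbf A_{10}\oplus\mathbf A_2$ | 2 |
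| 4 | chain, either edge of the 2-cycle | 7, 7, 1, 1 | $\mathbf E_7\oplus2\mathbf A_6$ | 1 + 1 |
| 5 | chain, stem | 9, 5, 1, 1 | $\mathbf E_7\oplus\mathbf A_8\oplus\mathbf A_4$ | 2 |
| 6 | chain, loop | 7, 5, 3, 1 | $\mathbf E_7\oplus\mathbf A_6\oplus\mathbf A_4\oplus\mathbf A_2$ | 2 |
| 7 | lollipop, stem | 7, 1 | $\mathbf E_7\oplus\mathbf E_6\oplus\mathbf A_6$ | 2 |
| 8 | lollipop, loop | 5, 3 | $\mathbf E_7\oplus\mathbf E_6\oplus\mathbf A_4\oplus\mathbf A_2$ | 2 |
| 9 | circle | 3, 3 | $\mathbf E_7\oplus\mathbf E_8\oplus2\mathbf A_2$ | 1 |
| 10 | – | none | $\mathbf E_7\oplus2\mathbf E_6$ | 1 |
| 11 | – | 5, 1 | $\mathbf E_7\oplus\mathbf E_8\oplus\mathbf A_4$ | 2 |

The proof of the proposition shows that each sextic has a finite symmetry group. So all $19$ orbits of $PGL(3,\mathbb C)$ have dimension $8$, and none meets the closure of another. They are therefore the equisingular deformation classes. ∎

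## 3. The fundamental group

Here we derive the relations in $\pi=\pi_1(\mathbb P^2\smallsetminus B)$, where $B$ is a curve in Table 1.

### 3.1. The strategy

After a linear shift of $y$, assume that $y_1\to0$ in (2.3). Fix $R\gg0$. In each fiber over the disk $|x|\le R$, take the base point $y=R^4$. These points form a disk disjoint from $B$, so moving a loop from fiber to fiber does not change its class in $\pi$. Let $\rho$ be the class of the counterclockwise circle $|y|=R^4$, and write
$$
\gamma'=\rho^{-1}\gamma\rho .
$$

We use the Zariski–van Kampen theorem [vK]. It says that $\pi$ is obtained from the free group of a nonsingular fiber by imposing the monodromy relations of the singular fibers, transported along non-crossing paths, and killing a meridian of $L$.

A fiber with local equation $y^2=x^n$ gives the relation
$$
\{u,v\}_n:\qquad uvu\cdots=vuv\cdots\quad(n\text{ factors on each side})
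$$
between the two merging meridians. Equivalently, the sequence $u,v,v^{-1}uv,\dots$, in which the product of two neighbors is constant, has period $n$. In particular, $\{u,v\}_m$ and $\{u,v\}_n$ imply $u=v$ when $m$ and $n$ are coprime.

### 3.2. The braid monodromy

Suppose that the roots in a fiber form a nondegenerate triangle. From each root, draw the ray pointing away from the centroid. Travel clockwise along the large circle, any number of times, and descend along a ray. This gives a sequence of meridians
$$
\dots,u,\ v,\ w,\ u',\ v',\ w',\dots
$$
Any three consecutive terms form a basis with product $\rho$, called a *triple*. Triples are thus defined up to the *rotation* $(u,v,w)\sim(v,w,u')$. Two consecutive terms generate the group of a neighborhood of the corresponding side of the triangle.

**Lemma 3.2.1.** *The corners at a trivalent vertex can be labeled by the entries of its triple $(u,v,w)$ so that the following rules hold.*

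1. *If the corner $w$ lies in an $n$-gon other than the bigon, the relation given by this region is $\{u,v\}_n$.*
2. *If the edge separating $u$ from $w$ leads to a trivalent vertex, the triple there is $(u,w,w^{-1}vw)$. The labels $u$ and $w$ stay on their sides of the edge.*

*Proof.* The value of $j$ determines the triangle of roots up to a complex affine map. For the triangle $0,1,\exp i\theta$ one has $j=4s^3/\bigl(27(1+s)\bigr)$, where $s=1-2\cos\theta$. This increases from $0$ to $1$ on $[\pi/3,\pi]$. So a nonsingular fiber lies over $\mathrm{Sk}$ exactly when its triangle has no unique shortest side. Over a region, the shortest side varies continuously, and it collapses at the pole if the pole is finite.

At a trivalent vertex the triangle is equilateral. As $j$ has a triple zero, the complex ratio of two sides is a local coordinate there. So each side is shortest in exactly one corner. Label that corner by the opposite root. This gives (1).

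Along the edge in (2), the triangle is isosceles with apex $v$. At the midpoint, $j-1$ has a double zero, so the ratio is again a local coordinate. Hence $\theta$ runs from $\pi/3$ to $5\pi/3$: the apex passes through the base. This preserves the meridians $u,w$ and makes them consecutive. The third entry is determined by the product $\rho$. ∎

### 3.3. The relation at infinity

Over the bigon, the shortest side is $[y_1,y_2]$. Take a triple $(a,v,w)$, over a point of the bigon or one of its trivalent vertices, in which $v,w$ correspond to this side. Denote by $b$ the one of $v,w$ that encircles $y_1$, and by $c$ the other.

**Lemma 3.3.1.** *Killing a meridian of $L$ gives the relation $\rho^3=bvw$. In $\pi$ one has*
$$
[b,c]=1,\qquad \rho^3=b^2c\ \text{ is central}. \tag{3.1}
$$

*Proof.* Move the triple through the bigon to $x=R$. Over the circle $|x|=R$, an isotopy replaces the roots by $0$, $\kappa_2x^2$, $\kappa_3x^3$. Cut their complement along the torus $|y|=R^{5/2}$. The group of the inner fiber is generated by $v,w$, and that of the outer fiber by $a,vw$.

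Consider the circle action $(x,y)\mapsto(\lambda x,\lambda^ky)$, $|\lambda|=1$, of weight $k$. It preserves the inner piece for $k=2$ and the outer piece for $k=3$. The class $o_k$ of an orbit is central in the group of that piece. On a torus $|y|=\text{const}$, raising the weight by one multiplies an orbit by the $y$-circle. We apply this to three tori.

* On $|y|=R^4$, the orbit of weight $0$ bounds the disk of base points. So $o_3=\rho^3$.
* On $|y|=R^{5/2}$, we get $o_3=o_2vw$.
* On $|y|=R$, the orbit of weight $1$ is $o_2b^{-1}$. It bounds the disk $|x|\ge R$ in the line $y=x$, so up to orientation it is a meridian of $L$.

Hence the relation at infinity is $o_2=b$, that is, $\rho^3=bvw$. Since $o_2$ commutes with $c$ and $o_3$ commutes with $a$, we obtain (3.1). ∎

## 4. The computation

We now apply these rules to the skeletons in Table 1.

### 4.1. Proof of Theorem 1.2.2

A trivalent vertex of the bigon has the triple $(a,b,c)$ or $(a,c,b)$. If both vertices are trivalent, both triples occur, by Lemma 3.2.1(2). The regions $U_c$ and $U_b$ adjacent to the bigon, named after their labels, then give
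$$
\{a,b\}_m,\qquad\{a,c\}_n,\qquad m,n\text{ odd}. \tag{4.1}
$$
Rotate $(a,b,c)$ to $(c,a',b')$, and likewise $(a,c,b)$, and follow the edges leaving the bigon. If the next vertices are trivalent, their triples are
$$
(c,b',d)\quad\text{and}\quad(b,c',e), \tag{4.2}
$$
where $d$ and $e$ are defined by $cb'd=bc'e=\rho$.

Note that $\pi=\langle\rho,b,c\rangle$ and that $\gamma'''=\gamma$ for all $\gamma$. The abelian cases are settled in §§4.2–4.4, and the remaining case in §§4.5–4.6.

### 4.2. Sets of singularities Nos. 2, 5, 7, 10 and 11

Except in No. 10, an edge leaving the bigon is a stem. So the corner $d$ or $e$ lies in a monogon, and $c=b'$ or $b=c'$.

In No. 10, the roots of the reduced equation near a type $\mathbf E_6$ point behave like $(x-x_0)^{4/3}$. A circuit about $x_0$ shifts the sequence $a,v,w,a',v',w'$ by four places. So $v=w'$, which is the same conclusion.

In either case $b,b',b''$ commute pairwise, and $c$ is one of them. They therefore generate an abelian normal subgroup. It equals $\pi$, because all meridians of an irreducible curve are conjugate.

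### 4.3. Sets of singularities Nos. 3, 6, 8 and 9

Here $m=3$ or $n=3$ in (4.1). We use only $[b,c]=1$ and the centrality of $\rho^3$, so by symmetry we may assume that $aba=bab$. Put $\gamma=\rho b^{-1}\rho=(ac)^2b$. Then
$$
\rho^{-3}\gamma^2=\rho b^{-1}\rho^{-1}\cdot b^{-1}\rho=a(bab)^{-1}abc=c .
$$
So $c$ commutes with $\gamma$, hence with $(ac)^2$. This is the relation $\{a,c\}_4$. As $n$ is odd, $a=c$, and $\pi=\langle b,c\rangle$ is abelian.

### 4.4. The set of singularities $\mathbf E_7\oplus2\mathbf A_6$ (No. 4)

Both vertices (4.2) carry stems, one pointing into $U_c$ and the other into $U_b$. If the first stem points into $U_c$, it separates $c$ from $d$, and the monogon at its end gives $d=c$. Similarly $e=b$. Thus
$$
\rho=cb'c=bc'b . \tag{4.3}
$$
In the other case $d=b''$ and $e=c''$, which gives $\rho=bc''b=cb''c$. Reading all words in $\rho,b,c$ backwards turns these relations into (4.3) and preserves (3.1). So it suffices to treat (4.3).

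Work modulo the central element $\rho^3$, so that $c=b^{-2}$. Relations (4.3) say that $\rho c^{-1}\rho=b\rho c$ and $\rho b^{-1}\rho=c\rho b$. Hence
$$
b\rho c=\rho^{-1}(c')^{-1}=\rho^{-1}b\rho^{-1}b=(c\rho b)^{-1}b,
$$
that is, $\rho b^2\rho=b^5$. But also $\rho b^2\rho=\rho c^{-1}\rho=b\rho b^{-2}$, so $\rho=b^6$. The quotient is cyclic, and therefore $\pi$ is abelian.

### 4.5. The set of singularities $\mathbf E_7\oplus2\mathbf A_4\oplus2\mathbf A_2$ (No. 1)

The singular fibers lie in the pentagons $U_c,U_b$ and in the two triangles with corners $d,e$. We have reached them along a tree, so the paths can be taken non-crossing. Hence a complete set of relations is (3.1) together with
$$
\{a,b\}_5,\qquad\{a,c\}_5,\qquad\{c,b'\}_3,\qquad\{b,c'\}_3 .
$$
The relation $\rho^3=b^2c$ is the same as $\rho^2a=b$. So the following lemma shows that $\pi=G$.

**Lemma 4.5.1.** *In $G$ one has $bc'=c'd'=d'b$ and $cb'=b'e'=e'c$. In particular, $\{b,c'\}_3$ and $\{c,b'\}_3$ hold.*

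*Proof.* Rotating $(b,c',e)$, $(a,c,b)$, $(a,b,c)$ and $(c,b',d)$, we see that any two neighbors in the sequence
$$
e'',\ b,\ a',\ b',\ d
$$
have product $c^{-1}\rho$. By $\{a',b'\}_5$, the next term is $e''$ again. So $cde''=\rho$ and, symmetrically, $bed''=\rho$. After rotation these read $c'd'e=d'be=\rho$. Comparison with $bc'e=\rho$ gives the first assertion, and the second is symmetric. ∎

### 4.6. The group $G$

**Lemma 4.6.1.** *A quotient $H$ of $G$ with trivial center has order at most $3420$.*

*Proof.* In $H$ one has $\rho^3=1$, $c=b^{-2}$ and $a=\rho b$. So an element commuting with $b$ and with one of $a,\rho$ is trivial. The four braid relations provide the elements
$$
s=babab,\qquad t=cacac,\qquad u=bc'b,\qquad v=cb'c=b'cb' .
$$
Conjugation by each of them interchanges the two letters in it, so its square commutes with both. In particular, $s^2=1$.

*Step 1: the normalizer of $b$.* Put $g=\rho u$ and $h=v^{-1}u$. By Lemma 4.5.1, $u=d'b^2$. Also $v=b'\rho d^{-1}$. Therefore $\rho v\rho u=b(d')^{-1}d'b^2=b^3$, and
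$$
gbg^{-1}=b^{-2},\qquad \rho v=b^3g^{-1},\qquad h=gb^{-3}g=b^6g^2. \tag{4.4}
$$

Next, $u^{-1}=(b^{-1}b')\,v\,(b^{-1}b')^{-1}$, as one sees by substituting $v=b'b^{-2}b'$. Since $v^2$ commutes with $b'$ and $u^2$ commutes with $b$, squaring gives $u^2=v^{-2}$. Call this element $\zeta$. It commutes with $b$ and $b'$, hence with $h$ and, by (4.4), with $g^2$. Moreover, $g\zeta g^{-1}=\rho\zeta\rho^{-1}$ commutes with $\rho b'\rho^{-1}=b$.

*Step 2: $b^{19}=\zeta=1$.* Multiply $s=b\rho b^2\rho b^2$ and $t=b^{-2}\rho b^{-1}\rho b^{-1}$ in both orders, using $\rho^2=\rho^{-1}$ and (4.4):
$$
\begin{aligned}
ts&=b^{-2}\rho\,b^{-1}(b')^2b^2=b^{-2}\rho u^{-1}b^3=b^{-8}g\zeta^{-1},\\
st&=b\rho\,b^2(b')^{-1}b^{-1}=b\rho v^{-1}b^{-3}=b^4g^{-1}b^{-3}\zeta .
\end{aligned}
$$
Consequently
$$
t^2=ts\cdot st=b^{-19}\,(g\zeta g^{-1})^{-1}\zeta .
$$
The right side commutes with $b$, and the left side commutes with $a$. So $t^2=1$ and $g\zeta g^{-1}=\zeta b^{-19}$. Conjugating by $g$ once more gives $\zeta=\zeta b^{-19}b^{38}$. Thus $b^{19}=1$. Then $\zeta$ commutes with $\rho$, and so $\zeta=1$.

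Now $u^2=v^2=1$ and $u=b(ubu)b$. Hence
$$
hbh^{-1}=b^4,\qquad uhu=h^{-1},\qquad (bu)^3=1. \tag{4.5}
$$

*Step 3: $h^9=1$ and $H=\langle b,h,u\rangle$.* Put $k=b^{-6}g$, so that $k^2=h$ and $\rho=b^6ku$. Put $\varepsilon=k^9$ and $\eta=u\varepsilon u$. Both commute with $h$, and $\varepsilon$ commutes with $b$ because $(-2)^9\equiv1\pmod{19}$. Since
$$
h^2\rho h^{-2}=b^{96}kh^4u=\varepsilon bu,
$$
the relations $\rho^3=(bu)^3=1$ give
$$
1=(\varepsilon bu)^3=\varepsilon\cdot b\eta b^{-1}\cdot\eta .
$$
So $b\eta b^{-1}$ commutes with $h$, which means that $b\eta b^{-1}=b^4\eta b^{-4}$. Thus $\eta$ commutes with $b^3$, hence with $b$. Then $\varepsilon$ commutes with $ubu$, hence with $u=b(ubu)b$, hence with $\rho$. Therefore $\varepsilon=1$, which gives $h^9=1$ and $k=h^{-4}$.

*Step 4: the count.* The subgroup $N=\langle b,h\rangle$ has order at most $19\cdot9$. By (4.5), $ubu=b^{-1}ub^{-1}$. Inverting and conjugating by powers of $h$, we get $ub^iu\in NuN$ for all $i=\pm4^r$. These are all the nonzero residues modulo $19$. So $N\cup NuN=N\cup Nu\langle b\rangle$ is a subgroup, and it equals $H$. Its order is at most $20\cdot171=3420$. ∎

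To finish the proof of Theorem 1.2.2, consider the matrices
$$
a\mapsto\begin{pmatrix}1&0\\3&1\end{pmatrix},\qquad
b\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
c\mapsto\begin{pmatrix}1&-2\\0&1\end{pmatrix}.
$$
The image of $\rho$ has trace $-1$, so (3.1) holds. A lower and an upper unipotent matrix satisfy $\{\cdot,\cdot\}_5$ when the product $r$ of their off-diagonal entries is a root of $r^2+3r+1$. For both $r=3$ and $r=-6$, this polynomial takes the value $19$. We obtain an epimorphism $G\to SL(2,\mathbb F_{19})$. Denote by $\phi$ the induced map onto $PSL(2,\mathbb F_{19})$, a group of order $3420$ with trivial center.

Let $Z$ be the union of the upper central series $Z_1\subset Z_2\subset\cdots$ of $G$. As $G$ is finitely generated, $G/Z$ has trivial center. Since $Z\subset\ker\phi$, Lemma 4.6.1 gives $Z=\ker\phi$. Having finite index, $Z$ is finitely generated, so $Z=Z_n$ for some $n$.

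The presentation gives $G/[G,G]=\mathbb Z_6$. Hence $G$ maps onto $Q=\mathbb Z_6\times SL(2,\mathbb F_{19})$, with kernel $K\subset Z_n\cap[G,G]$. The group $SL(2,\mathbb F_{19})$ is perfect and has trivial Schur multiplier [Sc], so $H_2(Q)=0$. The exact sequence
$$
H_2(Q)\to K/[K,G]\to G/[G,G]
$$
(see [Br]) gives $K=[K,G]$. Iterating this $n$ times yields $K=1$. Thus $G\cong Q$.

Finally, consider any perfect group of order $6840$. By the list of small simple groups [At], it has a simple quotient of order $60$, $360$ or $3420$. In the first two cases its Sylow $19$-subgroup would be normal, hence central, hence a direct factor, which is impossible. So it is a perfect double cover of $PSL(2,\mathbb F_{19})$, that is, $SL(2,\mathbb F_{19})$. ∎

## 5. Perturbations

This section is not needed for Theorems 1.2.1 and 1.2.2. We show that $\phi$ does not survive the perturbation of any singular point.

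### 5.1. Proof of Theorem 1.2.3

For a small perturbation $\tilde B$ of $B$, the inclusion of the complement of a regular neighborhood of $B$ induces an epimorphism $\pi\to\tilde\pi=\pi_1(\mathbb P^2\smallsetminus\tilde B)$; see [Z]. So only No. 1 matters.

Suppose that $\tilde\pi$ is nonabelian. Since $\tilde B$ is irreducible, the kernel is a proper normal subgroup of $[G,G]$. Hence $\phi$ factors through $\tilde\pi$. We must show that every singular point persists.

If a point $\mathbf A_{n-1}$, $n=3$ or $5$, is perturbed, its two meridians acquire a relation $\{\cdot,\cdot\}_k$ with $0<k<n$, and so become equal. But $\phi$ distinguishes the members of each of the pairs $(a,b)$, $(a,c)$, $(c,b')$, $(b,c')$. It remains to consider $P$.

### 5.2. The type $\mathbf E_7$ point

Project the bidisk $|\xi|\le R^{-3}$, $|z|\le R^{-4}$ to the $\xi$-axis. The fiber $\xi=R^{-3}$ is the disk $y=R^3x$, $|x|\ge R$, and its boundary is $\rho^{-1}$. It meets the branch $y_3$ in two nearly opposite points.

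A clockwise half-turn of $z$ along this boundary is a full clockwise turn of $y/x^3$. So the consecutive radial meridians of these two points are $a$ and $a'$, up to simultaneous conjugation by a power of $\rho$. The fiber therefore has bases $(a,a',*)$ and $(a,\gamma,a')$, related by a braid. Here $\gamma=a^{-1}\rho^{-1}(a')^{-1}$, and $\phi(\gamma)=\phi(c)$.

Let $\Omega$ be the orbit of $\phi(a,\gamma,a')$ under the braid group, taken modulo conjugation by $\phi(\rho)$. It is a transitive $PSL(2,\mathbb Z)$-set. Recall that a nontrivial unipotent element of $PSL(2,\mathbb F_{19})$ commutes only with unipotent elements. So the cycle of a triple under the first Artin generator has length equal to the least $n$ for which its first two entries satisfy $\{\cdot,\cdot\}_n$.

For $\phi(a,c)$ this length is $5$. For $\phi(a,a')$ it is divisible by $9$: the element $\phi(aa')$ has eigenvalues $2^{\pm1}$, hence order $9$, and its $n$-th power must commute with $\phi(a)$. Thus $|\Omega|\ge14$.

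In the bidisk, $\tilde B$ has a reduced Weierstrass equation $z^3+\tilde p(\xi)z+\tilde q(\xi)=0$. As for $B$, the function $\tilde p$ has three zeros, the discriminant has nine, and the $j$-invariant $\tilde\jmath$ is close to $1$ on the boundary circle. The braid monodromy fixes our element of $\Omega$. So $\tilde\jmath$ lifts to the modular curve of its stabilizer, which has degree $|\Omega|$ over the $j$-line (cf. [BT, §3] and [D5]).

Suppose that $\tilde\jmath$ has a pole. Over the complement of a small disk about $1$, the modular curve is connected and the lift is proper and open, hence onto. Then $\tilde\jmath$ has at least $14$ poles, counted with multiplicity. This is impossible, as the discriminant has nine zeros.

So $\tilde\jmath$ has no poles. By the maximum principle it is close to $1$ everywhere, and $\tilde q^2/\tilde p^3$ is holomorphic. At a simple zero of $\tilde p$, the square of the local monodromy would be the full twist, making $\phi(\rho)$ commute with $\phi(a)$. Hence $\tilde p$ has a triple zero. There $\operatorname{ord}\tilde q\ge5$, so $\tilde B$ still has a type $\mathbf E_7$ point. ∎

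## References

[AD] A. Akyol, A. Degtyarev, *Geography of irreducible plane sextics*, Proc. London Math. Soc. 111 (2015); arXiv:1406.1491.

[At] J. H. Conway et al., *Atlas of finite groups*, Oxford University Press, 1985.

[BM] H. Behr, J. Mennicke, *A presentation of the groups PSL(2,p)*, Canad. J. Math. 20 (1968), 1432–1438.

[BT] F. Bogomolov, Yu. Tschinkel, *Monodromy of elliptic surfaces*, arXiv:math/0002168.

[Br] K. S. Brown, *Cohomology of groups*, Springer, 1982.

[Cu] R. T. Curtis, *Symmetric generation of groups*, Cambridge University Press, 2007.

[D1] A. Degtyarev, *Stable symmetries of plane sextics*, Geom. Dedicata 137 (2008), 199–218.

[D2] A. Degtyarev, *Zariski k-plets via dessins d'enfants*, Comment. Math. Helv. 84 (2009), 639–671.

[D3] A. Degtyarev, *Plane sextics via dessins d'enfants*, Geom. Topol. 14 (2010), 393–433; arXiv:0812.3258.

[D4] A. Degtyarev, *Topology of algebraic curves: an approach via dessins d'enfants*, de Gruyter, 2012.

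[D5] A. Degtyarev, *Dihedral coverings of trigonal curves*, arXiv:1005.1038.

[vK] E. R. van Kampen, *On the fundamental group of an algebraic curve*, Amer. J. Math. 55 (1933), 255–260.

[LZ] S. Lando, A. Zvonkin, *Graphs on surfaces and their applications*, Springer, 2004.

[N] C.-F. Nyberg-Brodda, *The abelianization of* $SL_2(\mathbb Z[\frac1m])$, arXiv:2401.08146.

[O] S. Orevkov, *Riemann existence theorem and construction of real algebraic curves*, Ann. Fac. Sci. Toulouse Math. 12 (2003), 517–531.

[Sc] I. Schur, *Untersuchungen über die Darstellung der endlichen Gruppen durch gebrochene lineare Substitutionen*, J. Reine Angew. Math. 132 (1907), 85–137.

[Sh] I. Shimada, *On the connected components of the moduli of polarized K3 surfaces*, preprint.

[St] W. W. Stothers, *Polynomial identities and Hauptmoduln*, Quart. J. Math. Oxford 32 (1981), 349–370.

[Y] J.-G. Yang, *Sextic curves with simple singularities*, Tohoku Math. J. 48 (1996), 203–227.

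[Z] O. Zariski, *On the problem of existence of algebraic functions of two variables possessing a given branch curve*, Amer. J. Math. 51 (1929), 305–328.
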